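# Symplectic homology cobordisms of lens spaces are products: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen proved that a symplectic homology cobordism between lens spaces with their canonical contact structures is diffeomorphic to a product. We give a short proof that uses only textbook facts about holomorphic spheres in smooth 4-manifolds. On a finite cover of the cobordism, capped off at both ends, dilation along the holomorphic lines through a fixed point defines a flow. This flow commutes with the deck group and gives the product structure. The same argument proves Chen's later theorem on elliptic 3-manifolds, without Seiberg–Witten theory.

## 1. Introduction

On $\mathbb C^2$ put $\lambda_0=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ and $\omega_0=d\lambda_0$, and let $\alpha_0=\lambda_0|_{S^3}$. If a finite group $\Gamma\subset U(2)$ acts freely on $S^3$, then $\ker\alpha_0$ descends to the *canonical contact structure* on $S^3/\Gamma$. Cyclic groups give the lens spaces.

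Let $Y_\pm=S^3/\Gamma_\pm$ be two such quotients. As in [C1], a *symplectic cobordism* from $Y_-$ to $Y_+$ is a compact symplectic 4-manifold $(W,\omega)$ with $\partial W=Y_+\sqcup(-Y_-)$ that has a vector field $v$ near $\partial W$ such that:

- $\mathcal L_v\omega=\omega$;
- $v$ points into $W$ along $Y_-$ and out of $W$ along $Y_+$;
- $\ker(\iota_v\omega|_{Y_\pm})$ is the canonical contact structure.

It is a *homology cobordism* if both inclusions $Y_\pm\subset W$ induce isomorphisms on integral homology.

**Theorem 1** (Chen [C1, Theorem 1.1]). *A symplectic homology cobordism between two lens spaces is diffeomorphic to the product of a lens space with $[0,1]$.*

We prove it in the following form.

**Theorem 2.** *Let $(W,\omega)$ be a connected symplectic cobordism from $Y_-=S^3/\Gamma_-$ to $Y_+=S^3/\Gamma_+$. Suppose that*

*(i) $\omega$ is exact, and*

*(ii) there is a homomorphism $\phi$ from $\pi_1(W)$ to a group $G$ such that both composites $\pi_1(Y_\pm)\to\pi_1(W)\to G$ are isomorphisms.*

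*Then $W$ is diffeomorphic to $Y_-\times[0,1]$.*

*Theorem 2 implies Theorem 1.* A homology cobordism between lens spaces is connected and has $H^2(W;\mathbb R)=0$, which gives (i). The groups $\pi_1(Y_\pm)$ are abelian, so the Hurewicz map $\pi_1(W)\to H_1(W;\mathbb Z)$ satisfies (ii). ∎

Theorem 2 also applies to every symplectic $h$-cobordism, with $G=\pi_1(W)$. It therefore contains the main theorem of [C2], that a symplectic $s$-cobordism from $S^3/\Gamma$ to itself is a product.

### Previous proofs

The proof in [C1] closes $W$ up to a symplectic orbifold. It uses a theory of mapping spaces of orbifolds, and orbifold versions of the index, compactness, adjunction and intersection theorems. It must also handle a multiply covered curve, identify a Seifert fibration, and apply Waldhausen's isotopy theorem. For non-abelian $\Gamma$, the proof in [C2] develops and uses an orbifold version of Taubes' theorem "SW ⇒ Gr".

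The shortest route to Theorem 1 that I can find in the literature goes through group actions. In [C3, Theorem 2.1] Chen restates his $s$-cobordism theorems in terms of actions on the 4-ball. In [C3, Theorem 2.4] he shows, without orbifolds, that a symplectic cyclic or metacyclic action on the standard ball, linear near the boundary, is symplectically conjugate to a linear action. Versions of this appear in Chiang–Kessler [CK] and Chakravarthy–Pinsonnault [CP].

To deduce Theorem 1 from it, one fills in a cover of $W$ with a ball, identifies the result by the Gromov–McDuff theorem [MS, Theorem 9.4.2], and linearises the action. Even if one keeps only what the smooth conclusion needs, this route constructs two foliations by spheres, assembles them into a diffeomorphism with $S^2\times S^2$, and then adjusts that diffeomorphism near infinity and near the added ball. It also needs the group to preserve a pair of complex lines in $\mathbb C^2$. This excludes, for example, the binary tetrahedral, octahedral and icosahedral groups.

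### What is new

The contribution of this paper is the proof. We cap off a finite cover of $W$ with a ball centred at a point $o$ and with a line at infinity $L$. For each point $y\notin L\cup\{o\}$ there is a unique holomorphic line $u_y$ with $u_y(0)=o$, $u_y(1)=y$ and $u_y(\infty)\in L$. Uniqueness implies that

$$\delta_t(y)=u_y(t),\qquad t>0,$$

is a flow that commutes with the deck group. Its orbits are the intervals of the product structure.

We thus use a single family of embedded spheres, for an almost complex structure that is never perturbed. We do not identify the capped manifold with a model, so there is no diffeomorphism to adjust. No orbifolds, recognition theorems, classification of fillings or 3-manifold topology are used, and the structure of the group plays no role.

Several ingredients are borrowed. The two-point property of lines is Gromov's for $\mathbb{CP}^2$ [G], and McDuff [M] extended his method to manifolds containing a symplectic $(+1)$-sphere. Its proof, given in full below, uses the zero count of Gromov and Hofer–Lizan–Sikorav [HLS]. The capped-off cover appears, for another purpose, in the introduction of [C2]. Uniqueness of lines is used to find an invariant line in the proof of [C3, Theorem 2.3].

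## 2. Standard facts

Let $(X,\Omega)$ be a closed symplectic 4-manifold and $J$ any compatible almost complex structure. A *$J$-sphere* is a nonconstant $J$-holomorphic map $u:S^2=\mathbb C\cup\{\infty\}\to X$. It has positive $\Omega$-area. It is *simple* if it is not multiply covered. We use the following four facts.

**(F1) Compactness** [MS, Theorem 5.3.1]. Suppose $A\in H_2(X;\mathbb Z)$ is not a sum of two or more classes of $J$-spheres. Then every sequence of $J$-spheres in class $A$ has a subsequence which, after Möbius reparametrisations, converges in $C^\infty$ to a $J$-sphere in class $A$.

**(F2) Intersections and adjunction** [MS, Theorems 2.6.3 and 2.6.4]. Two simple $J$-spheres with different images, in classes $A$ and $B$, have at most $A\cdot B$ intersections. Equality holds if and only if all intersections are transverse. In particular, if $A\cdot B=1$ they meet exactly once, transversely. A simple $J$-sphere in class $A$ is embedded if and only if $c_1(A)=A\cdot A+2$.

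**(F3) Deformations** [MS, §3.1 and Theorem C.1.10]. The linearisation $D_u$ of $\bar\partial_J$ at a $J$-sphere $u$ in class $A$ is a real-linear Cauchy–Riemann operator on $u^*TX$, of index $4+2c_1(A)$. If $D_u$ is onto, the $J$-spheres $u'$ near $u$ form a smooth manifold with tangent space $\ker D_u$ at $u$, and the map $(u',z)\mapsto u'(z)$ is smooth.

**(F4) Similarity principle** [MS, §2.3]. Let $D$ be a real-linear Cauchy–Riemann operator on a complex line bundle $N\to S^2$. A nonzero element of $\ker D$ has only isolated zeros of positive index, and hence at most $\deg N$ zeros.

## 3. Proof of Theorem 2

### Step 1. Cap off a cover

Let $\widetilde W\to W$ be the regular cover defined by $\ker\phi$. Its deck group is the finite group $G$. By (ii), the preimage $\widetilde Y_\pm$ of $Y_\pm$ is the universal cover $S^3$, on which $G$ acts by unitary maps.

Lift $\omega$ and $v$ to $\widetilde W$. Then $\iota_v\omega$ restricts on $\widetilde Y_\pm$ to $f_\pm\alpha_0$, for a nowhere zero $G$-invariant function $f_\pm$. We may assume $f_\pm>0$. Otherwise we compose the identification $\widetilde Y_\pm\cong S^3$ with complex conjugation, which reverses the sign of $\alpha_0$ and keeps the action unitary.

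The map $w\mapsto\sqrt{f_\pm(w)}\,w$ pulls $\lambda_0$ back to $f_\pm\alpha_0$. It identifies $\widetilde Y_\pm$ with the boundary of a compact, invariant, star-shaped domain $D_\pm\subset\mathbb C^2$. Extend this identification to collars by matching the flow of $v$ with that of the radial field $\frac12w$. In the flow coordinate $s$, both symplectic forms equal $d(e^sf_\pm\alpha_0)$. So, for an open round ball $B_R\supset D_+$ centred at $0$, we can glue symplectically and equivariantly to form

$$V=D_-\cup\widetilde W\cup(B_R\setminus\operatorname{int}D_+).$$

Write $\mathbb{CP}^2=\mathbb C^2\cup L$, where $L$ is the line at infinity. The radial map $\kappa(w)=w/\sqrt{R^2-|w|^2}$ is a $U(2)$-equivariant diffeomorphism $B_R\to\mathbb C^2$. It pulls the scaled Fubini–Study form $R^2\,d\big(\lambda_0/(1+|w|^2)\big)$ back to $\omega_0$. We use it to add $L$ to $V$. The result is a closed connected symplectic manifold $(X,\Omega)$ with

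$$X=V\sqcup L=U_-\cup\widetilde W\cup U_+,\qquad U_-=D_-,\qquad U_+=\mathbb{CP}^2\setminus\kappa(\operatorname{int}D_+).$$

From now on $w$ denotes the standard coordinate on $U_-\subset\mathbb C^2$ or on $U_+\setminus L\subset\mathbb C^2$.

The group $G$ acts symplectically on $X$, preserves $L$, and fixes the origin $o\in U_-$. Extend the standard Kähler metrics on $U_\pm$ to a Riemannian metric on $X$ and average it over $G$. Polar decomposition then gives a $G$-invariant compatible almost complex structure $J$ that is standard on $U_\pm$. In particular, $L$ is an embedded $J$-sphere with $L\cdot L=1$ and $c_1(L)=3$.

By (i), $\Omega$ is exact on each of the three pieces of $V$. Since $H^1(S^3;\mathbb R)=0$, it is exact on $V$ by Mayer–Vietoris. Hence $[\Omega]$ comes from $H^2(X,V;\mathbb R)$, which is spanned by the Thom class of $L$. Therefore

$$\Omega(A)=a\,(A\cdot L)\quad\text{for all }A\in H_2(X;\mathbb Z),\qquad\text{where }a=\Omega(L)>0.\tag{1}$$

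### Step 2. Two points determine a line

A *line* is a $J$-sphere $u$ in class $[L]$ with $u^{-1}(L)=\{\infty\}$.

**Lemma.** *Every line is embedded and transverse to $L$. For distinct $x,y\in V$ there is exactly one line $u$ with $u(0)=x$ and $u(1)=y$, and $u(z)$ depends smoothly on $(x,y,z)$.*

*Proof.* By (1), the area of any $J$-sphere is a positive integer multiple of $a$. So every $J$-sphere in class $[L]$ is simple, and (F1) applies to this class. By (F2) we obtain:

> (∗) Every $J$-sphere in class $[L]$ is embedded. Two of them with different images meet exactly once, transversely.

One of these spheres is $L$ itself, so the first assertion follows. So does uniqueness: two lines with $u(0)=x$ and $u(1)=y$ have the same image, so they differ by a Möbius map, and this map fixes $0$, $1$ and $\infty$.

The set of pairs $(x,y)$ of distinct points of the connected 4-manifold $V$ is connected. Let $E$ be the subset of pairs for which the required line exists. We show that $E$ is nonempty, closed and open.

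*Nonempty.* The projective lines close to $L$ lie in $U_+$. Any of them other than $L$ can be parametrised as a line.

*Closed.* Suppose $(x_n,y_n)\in E$ converges to a pair $(x,y)$ of distinct points of $V$. By (F1), some $J$-sphere in class $[L]$ passes through $x$ and $y$. Its image is not $L$, so by (∗) it meets $L$ exactly once. A Möbius reparametrisation makes it the required line.

*Open.* Let $u$ be a line with $u(0)=x$ and $u(1)=y$. Near $u(\infty)$, choose a holomorphic submersion $h$ to $\mathbb C$ whose zero set is $L$. For maps $u'$ near $u$ put

$$e(u')=\big(u'(0),\,u'(1),\,h(u'(\infty))\big)\in V\times V\times\mathbb C.$$

We claim that the linearisation

$$\ell:\ker D_u\to T_xV\oplus T_yV\oplus\mathbb C,\qquad \ell(\xi)=\big(\xi(0),\,\xi(1),\,dh(\xi(\infty))\big),$$

is injective.

Let $\zeta$ be a vector field on $S^2$, with flow $\psi_s$. Differentiating the identity $\bar\partial_J(u\circ\psi_s)=du\circ\bar\partial\psi_s$ at $s=0$ gives

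$$D_u(du(\zeta))=du\circ\bar\partial\zeta.\tag{2}$$

Hence $D_u$ induces a real-linear Cauchy–Riemann operator on the normal bundle $u^*TX/du(TS^2)$, which has degree $3-2=1$.

Now suppose $\ell(\xi)=0$. The normal part of $\xi$ vanishes at both $0$ and $1$, so it vanishes identically by (F4). Thus $\xi=du(\zeta)$ for a vector field $\zeta$, which is holomorphic by (2). It vanishes at $0$ and $1$. It also vanishes at $\infty$, because $u$ is transverse to $L$. A holomorphic vector field on $S^2$ with three zeros is zero, so $\xi=0$. This proves the claim.

The target of $\ell$ has real dimension $10$, and $D_u$ has index $4+2\cdot3=10$. So

$$10\ \ge\ \dim\ker D_u\ =\ 10+\dim\operatorname{coker}D_u.$$

Hence $D_u$ is onto and $\ell$ is an isomorphism. By (F3) and the inverse function theorem, $e$ is a diffeomorphism from a neighbourhood of $u$ in the space of $J$-spheres onto a neighbourhood of $(x,y,0)$.

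For $(x',y')$ near $(x,y)$, the sphere $e^{-1}(x',y',0)$ sends $0$ to $x'$, $1$ to $y'$ and $\infty$ into $L$. By (∗) it is a line. This proves both that $E$ is open and that the line depends smoothly on the two points. ∎

### Step 3. Dilate

For $y\in V\setminus\{o\}$, let $u_y$ be the line with $u_y(0)=o$ and $u_y(1)=y$. For $t>0$ put

$$\delta_t(y)=u_y(t)\in V\setminus\{o\}.$$

The map $z\mapsto u_y(tz)$ is a line. So is $g\circ u_y$ for $g\in G$, because $G$ preserves $J$ and $L$. Both send $0$ to $o$, so uniqueness gives

$$u_{\delta_t(y)}(z)=u_y(tz),\qquad u_{gy}=g\circ u_y.$$

Thus $\delta_1=\mathrm{id}$, $\delta_s\delta_t=\delta_{st}$ and $\delta_t\,g=g\,\delta_t$. In other words, $\delta$ is a smooth $G$-equivariant flow on $V\setminus\{o\}$, with time $\log t$.

Each orbit runs from $o$ to a point of $L$, so it meets $\widetilde W$. Every orbit is therefore of the form $t\mapsto u_y(t)$ with $y$ in the compact set $\widetilde W$. We use this to find two round spheres that every orbit crosses exactly once.

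By compactness there is $\tau\in(0,1)$ such that, for all $y\in\widetilde W$, the line $u_y$ maps $\{|z|\le\tau\}$ into $\operatorname{int}U_-$ and $\{|z|\ge1/\tau\}$ into $\operatorname{int}U_+$. On these two discs $u_y$ is holomorphic in the ordinary sense. In the coordinate $w$ it has a simple zero at $0$, because it is immersed. It has a simple pole at $\infty$, because it is transverse to $L$. Hence

$$u_y(z)=z\,b_-(y,z)\quad(|z|\le\tau),\qquad u_y(z)=z\,b_+(y,1/z)\quad(1/\tau\le|z|<\infty),$$

where $b_\pm$ are smooth maps from the compact set $\widetilde W\times\{|z|\le\tau\}$ to $\mathbb C^2\setminus\{0\}$. It follows that, uniformly in $y\in\widetilde W$,

$$t\,\frac{d}{dt}\log|u_y(t)|\longrightarrow1\qquad\text{as }t\to0\text{ and as }t\to\infty.$$

After decreasing $\tau$, we may therefore assume that

$$\frac{d}{dt}|u_y(t)|>0\qquad\text{for all }y\in\widetilde W\text{ and all }t\in(0,\tau]\cup[1/\tau,\infty).\tag{3}$$

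The set $K=\{u_y(t):y\in\widetilde W,\ \tau\le t\le1/\tau\}$ is compact and disjoint from $\{o\}\cup L$. Choose $\varepsilon>0$ so small that the $G$-invariant sets

$$N_-=\{|w|\le\varepsilon\}\subset\operatorname{int}U_-,\qquad N_+=\{|w|\ge1/\varepsilon\}\cup L\subset\operatorname{int}U_+$$

are disjoint from $K$. For $y\in\widetilde W$, the path $u_y(t)$ starts in $N_-$ and ends in $N_+$. It can lie in $N_-$ only when $t<\tau$, and in $N_+$ only when $t>1/\tau$. So by (3), **every orbit crosses $\partial N_-$ exactly once and then $\partial N_+$ exactly once, both times transversely.**

Let $P=X\setminus\operatorname{int}(N_-\cup N_+)$. For $y\in\partial N_-$, let $T(y)>1$ be the unique number with $\delta_{T(y)}(y)\in\partial N_+$. The function $T$ is $G$-invariant, and it is smooth by transversality. The map

$$\partial N_-\times[0,1]\to P,\qquad(y,s)\mapsto\delta_{T(y)^s}(y),$$

is then an equivariant bijection. It is a local diffeomorphism because the flow is transverse to $\partial N_-$. So it is an equivariant diffeomorphism, and dividing by the free action of $G$ gives

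$$P/G\cong(\partial N_-/G)\times[0,1]\cong Y_-\times[0,1].$$

Finally, $P$ is the union of $\widetilde W$ and the two regions $U_\pm\setminus\operatorname{int}N_\pm$. Each of these lies between a round sphere and an invariant star-shaped hypersurface in $\mathbb C^2$, so the radial rays identify it equivariantly with $S^3\times[0,1]$. Thus $P/G$ is $W$ with a collar attached to each boundary component, and

$$W\cong P/G\cong Y_-\times[0,1].\qquad∎$$
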